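\documentclass[leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for stochastic Volterra equations]{A short proof of existence, uniqueness and regularity for semilinear stochastic Volterra equations with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{60H15, 45D05, 35B65, 44A10}
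\keywords{Stochastic Volterra equation, multiplicative noise, resolvent family, Laplace inversion, H\"older regularity.}

\begin{abstract}
We give an elementary proof of the theorem of Baeumer, Geissert and Kov\'acs on existence, uniqueness and space-time regularity for semilinear stochastic Volterra equations of parabolic type. The exponents are the same as theirs and the hypotheses are weaker. Their integral conditions on the memory kernel are shown to imply a pointwise lower bound on its Laplace transform. With this bound, one absolutely convergent inversion integral gives the smoothing estimates for both the resolvent family and its derivative. Neither Hardy spaces nor the general theory of resolvent families is needed.
\end{abstract}
\maketitle

\section{Introduction}
This note concerns the stochastic equation with memory
\begin{equation}\label{eq:problem}
\begin{aligned}
\dd u+\Big(A\int_0^t b(t-\sigma)u(\sigma)\,\dd \sigma\Big)\dd t&=F(u)\,\dd t+G(u)\,\dd W,\quad 0<t\le T,\\
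u(0)&=u_0,
\end{aligned}
\end{equation}
in a separable Hilbert space $H$. Here $A$ is self-adjoint and positive definite, and $W$ is a Wiener process. The model kernel is $b(t)=t^{\rho-2}/\Gamma(\rho-1)$ with $1<\rho<2$, but the Laplace transform $\hat b$ is not required to extend beyond the right half-plane. Baeumer, Geissert and Kov\'acs \cite[Theorem 3.3]{BGK} proved that \eqref{eq:problem} has a unique mild solution, and gave a mean-$p$ H\"older exponent for it in each of a range of fractional order spaces $\dot H^s$. This carried results of \cite{JR,KrLa} over to equations with memory. Our goal is a short and self-contained proof of their theorem, which is Theorem \ref{thm:eu} below.

The difficulty lies in the smoothing properties of the resolvent family $S$, that is, in the solutions of $\dot s_\mu+\mu\, b*s_\mu=0$, $s_\mu(0)=1$. In \cite{BGK} these properties come from $L^1$ bounds on $\dot s_\mu$, $t\dot s_\mu$, $t\ddot s_\mu$ and $t^2\ddot s_\mu$. The bounds rest on a Hardy space theorem from \cite{HT} and on calculations involving three derivatives of $\hat b$. They are then combined with results from \cite{KP,pruss}.

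We replace all of this by two observations. First, a single term in the hypotheses of \cite{BGK} already forces $|\hat b(\lambda)|\ge c|\lambda|^{1-\rho}$, with the same $\rho$. Second, this lower bound gives
\[
|\hat s_\mu''(\lambda)|\le C\mu^{-a/\rho}|\lambda|^{a-3},\qquad 0\le a<1,
\]
so the inversion integral for $t^2s_\mu(t)$ converges absolutely even after one differentiation in $t$. Taking absolute values bounds $s_\mu$ and $\dot s_\mu$ at once, and $a<1$ is exactly the range that the theorem requires. The stochastic part also becomes shorter: one estimate on the translates of $S$ handles both the drift and the noise, with no stochastic Fubini theorem.

The tools have earlier sources. Inverting derivatives of the Laplace transform is Pr\"uss's method for regular kernels \cite[Theorems 0.4 and 3.1]{pruss}. The closest computation we know is that of Haak and Jacob \cite[Proposition 2.1]{HJ}. They bound $\mu^\theta s_\mu(t)$ by inverting $\hat s_\mu'$ on the line $\Re\lambda=1/t$. Their proposition requires $1*b$ to be sectorial of angle less than $\pi/2$, which excludes the model kernel, and it does not treat $\dot s_\mu$. For analytic resolvents, a lower bound on $|\hat b|$ is a known criterion for smoothing, see \cite[Theorem 2.2]{pruss} and \cite{AS}. Power bounds on $\|AS(t)\|$ were also studied in \cite{Engler}.

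On the stochastic side we keep the plan of \cite{BGK}: a contraction in a weighted norm of Bielecki type, followed by one regularity step. Controlling increments by the $L^q$ modulus of continuity of the kernel is customary for stochastic Volterra equations, see \cite{ALP,BBF}.

Section \ref{sec:prelim} fixes the notation and the hypotheses. Section \ref{sec:mr} contains the theorem and its proof. The three deterministic lemmas on which it relies are proved in the Appendix, independently of Section \ref{sec:mr}.

\section{Preliminaries}\label{sec:prelim}
Fix $T>0$. Constants $C$ may depend on $T$, on the exponents and on $A,b,F,G$. They never depend on $\mu$, $\lambda$, $t$, $h$ or the processes being estimated.

\subsection{Infinite dimensional stochastic background}
Let $W$ be a $Q$-Wiener process in a separable Hilbert space $U$, relative to a normal filtration $\{\mathcal F_t\}_{t\ge0}$ on $(\Omega,\mathcal F,\mathbb P)$, and let $U_0=Q^{1/2}(U)$ be its Cameron--Martin space. We write $L_2(U_0,V)$ for the Hilbert--Schmidt operators from $U_0$ to a separable Hilbert space $V$. The proof of the theorem quotes only the following two facts from stochastic analysis. The first is \cite[Lemma 7.2]{DPZ} combined with Minkowski's inequality, and the second follows from \cite[Proposition 3.6]{DPZ}.

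\begin{proposition}\label{prop:ito}
Let $p\ge2$.
\begin{enumerate}
\item[(i)] If $f$ and $\psi$ are predictable with values in $V$ and $L_2(U_0,V)$, then
\begin{multline*}
\Big\|\int_0^tf\,\dd\sigma+\int_0^t\psi\,\dd W\Big\|_{L^p(\Omega;V)}\\
\le\int_0^t\|f\|_{L^p(\Omega;V)}\,\dd\sigma
+C\Big(\int_0^t\|\psi\|^2_{L^p(\Omega;L_2(U_0,V))}\,\dd\sigma\Big)^{\frac12}.
\end{multline*}
The integrals on the left exist whenever the right side is finite.
\item[(ii)] An adapted process in $C([0,T];L^p(\Omega;V))$ has a predictable modification.
\end{enumerate}
\end{proposition}

\subsection{Assumptions}
\begin{ass}\label{ass:b}
The kernel $b\neq0$ is real, and $e^{-\ep t}b(t)$ is integrable on $\R_+$ for every $\ep>0$. There are $M,c>0$, $\vartheta\in(0,\frac\pi2)$ and $\rho\in(1,2)$ such that
\begin{align}
|\lambda\hat b'(\lambda)|+|\lambda^2\hat b''(\lambda)|&\le M|\hat b(\lambda)|,&&\Re\lambda>0,\label{eq:reg}\\
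|\arg\hat b(\lambda)|&\le\vartheta,&&\Re\lambda>0,\label{eq:sec}\\
|\hat b(\lambda)|&\ge c|\lambda|^{1-\rho},&&\Re\lambda\ge1.\label{eq:low}
\end{align}
\end{ass}
Conditions \eqref{eq:reg} and \eqref{eq:sec} say that $b$ is $2$-regular and sectorial. By \eqref{eq:reg}, $\hat b$ has no zeros, since a zero would be a pole of $\hat b'/\hat b$.

\begin{remark}\label{rem:compare}
In place of \eqref{eq:low}, \cite[Assumption 2.4]{BGK} imposes three conditions on the boundary function $g(k)=\lim_{\ep\downarrow0}\hat b(\ep+ik)$. The one that defines $\rho$ reads
\begin{equation}\label{eq:BGK}
\int_0^\infty\frac{|k^2g'''(k)|+|kg''(k)|+|g'(k)|+1/\mu}{(k+\mu|g(k)|)^2}\,\dd k\le C\mu^{-1-1/\rho},\qquad\mu>0.
\end{equation}
Keeping only the last term of the numerator gives
\begin{equation}\label{eq:int}
\int_0^\infty\frac{\dd k}{(k+\mu|g(k)|)^2}\le C\mu^{-1/\rho},\qquad\mu\ge1.
\end{equation}
Lemma \ref{lem:low} deduces \eqref{eq:low} from \eqref{eq:int}. Thus every kernel admitted in \cite{BGK} satisfies Assumption \ref{ass:b} with the same $\rho$.
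\end{remark}

\begin{remark}
For $\rho=1+2\vartheta/\pi$, the bound \eqref{eq:low} is known to follow from \eqref{eq:reg} and \eqref{eq:sec}, see \cite{MP} and \cite[Lemma 2.2]{HJ}. Lemma \ref{lem:low} is needed because the $\rho$ in \eqref{eq:BGK} may be smaller.

The tempered kernel with $\hat b(\lambda)=(\lambda+\eta)^{1-\rho}$, $\eta\ge0$, satisfies Assumption \ref{ass:b} by inspection. For $\eta>0$ it does not satisfy \eqref{eq:BGK} as $\mu\to0$, since for integrable $b$ the integral in \eqref{eq:int} is at least $1/(\mu\|b\|_{L^1})$. So Assumption \ref{ass:b} is strictly weaker than the hypothesis stated in \cite{BGK}.
\end{remark}

\begin{ass}\label{ass:A}
The operator $A$ is self-adjoint and positive definite on $H$, and $A^{-1}$ is compact.
\end{ass}
Let $\{e_n\}$ be an orthonormal basis with $Ae_n=\lambda_ne_n$ and $0<\lambda_1\le\lambda_2\le\cdots$. For $\beta\in\R$, let $\dot H^\beta$ be the completion of the span of the $e_n$ in the norm $\|A^{\beta/2}x\|$, and let $L^0_{2,\beta}=L_2(U_0,\dot H^\beta)$. We fix $r<1$ and $p\ge2$, and put
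\[
\bar s=r-1+\tfrac1\rho,\qquad \nu=\min\{0,\bar s\}.
\]

\begin{ass}\label{ass:main}
The initial value $u_0\in L^p(\Omega;\dot H^{r+1/\rho})$ is $\mathcal F_0$-measurable. The maps $F:\dot H^{\bar s}\to\dot H^{r-1}$ and $G:\dot H^{\bar s}\to L^0_{2,\bar s}$ satisfy, for $x,y\in\dot H^{\bar s}$,
\begin{align}
\|F(x)-F(y)\|_{\dot H^{r-1}}+\|G(x)-G(y)\|_{L^0_{2,\nu}}&\le C\|x-y\|_{\dot H^{\bar s}},\label{eq:lip}\\
\|F(x)\|_{\dot H^{r-1}}+\|G(x)\|_{L^0_{2,\bar s}}&\le C(1+\|x\|_{\dot H^{\bar s}}).\label{eq:growth}
\end{align}
\end{ass}
The growth bound for $F$ is a consequence of \eqref{eq:lip}. These are Assumptions 2.7 and 2.8 of \cite{BGK}, except that there $G$ must be Lipschitz into $L^0_{2,0}$. That requirement implies ours, because $\nu\le0$.

\subsection{Resolvent family}
For $\mu>0$ consider the scalar problem
\begin{equation}\label{eq:scalar}
\dot s_\mu(t)+\mu\int_0^tb(t-\sigma)s_\mu(\sigma)\,\dd\sigma=0,\qquad s_\mu(0)=1.
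\end{equation}
It is equivalent to $s_\mu=1-\mu B*s_\mu$, where $B=1*b$. The right side is a contraction for the norm $\sup_te^{-\omega t}|s_\mu(t)|$ once $\omega$ is so large that $\mu\int_0^\infty e^{-\omega t}|B(t)|\,\dd t<1$. Hence \eqref{eq:scalar} has a unique solution $s_\mu\in C^1[0,\infty)$. It is exponentially bounded, and
\begin{equation}\label{eq:laplace}
\hat s_\mu(\lambda)=\frac1{\lambda+\mu\hat b(\lambda)}\qquad\text{for large }\Re\lambda.
\end{equation}
As in \cite[Section 2.3]{BGK}, the resolvent family is given by $S(t)e_n=s_{\lambda_n}(t)e_n$ for $t\ge0$. We set
\[
S(t)=0\quad\text{for }t<0,\qquad \Delta_h(t)=S(t)-S(t-h).
\]
For a diagonal operator $Ke_n=k_ne_n$ we write
\[
|K|_a=\sup_n\lambda_n^{a/\rho}|k_n|.
\]
For every $\beta$, this is the norm of $K:\dot H^\beta\to\dot H^{\beta+2a/\rho}$. It therefore also bounds the norm of composition with $K$ from $L^0_{2,\beta}$ to $L^0_{2,\beta+2a/\rho}$.

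\section{Main results}\label{sec:mr}
Let $X_T$ be the Banach space of predictable $\dot H^{\bar s}$-valued processes, identified when equal $\dd t\otimes\mathbb P$-almost everywhere, for which
\[
\|u\|_{X_T}=\esssup_{t\in[0,T]}\|u(t)\|_{L^p(\Omega;\dot H^{\bar s})}<\infty.
\]
This is the uniqueness class of \cite[Remark 3.4]{BGK}.

\begin{definition}[Mild solution]
For $u\in X_T$ and $t\in[0,T]$ put
\[
\Phi(u)(t)=S(t)u_0+\int_0^tS(t-\sigma)F(u(\sigma))\,\dd\sigma+\int_0^tS(t-\sigma)G(u(\sigma))\,\dd W(\sigma).
\]
The process $u$ is a mild solution of \eqref{eq:problem} if $u(t)=\Phi(u)(t)$ almost surely, for almost every $t$.
\end{definition}
Both integrands are predictable, since their coordinates are products of $s_{\lambda_n}(t-\sigma)$ and continuous functions of $u(\sigma)$. The next result shows that the integrals converge and that $\Phi$ improves regularity.

\begin{proposition}\label{prop:reg}
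Let Assumptions \ref{ass:b}, \ref{ass:A} and \ref{ass:main} hold. Let $s<r-1+\frac2\rho$, $\kappa=(r-s-1)\rho$ and $\gamma=\min\{\frac12,\frac\kappa2+1\}$. If $u\in X_T$, then $\Phi(u)(t)\in L^p(\Omega;\dot H^s)$ for every $t\in[0,T]$, and for $0<h\le t\le T$,
\[
\|\Phi(u)(t)-\Phi(u)(t-h)\|_{L^p(\Omega;\dot H^s)}
\le Ch^\gamma\big(1+\|u_0\|_{L^p(\Omega;\dot H^{r+1/\rho})}+\|u\|_{X_T}\big).
\]
\end{proposition}
\begin{proof}
For $s\le\bar s$ we have $\gamma=\frac12$ and $\dot H^{\bar s}\hookrightarrow\dot H^s$, so we may assume $s\ge\bar s$. Then $\gamma=\frac\kappa2+1\in(0,\frac12]$ and
\begin{equation}\label{eq:exp}
s=r-1+\tfrac2\rho(1-\gamma)=\bar s+\tfrac2\rho\big(\tfrac12-\gamma\big),\qquad
s+2\gamma\le\bar s+1=r+\tfrac1\rho.
\end{equation}
Thus $|\cdot|_{1-\gamma}$ is the operator norm from $\dot H^{r-1}$ to $\dot H^s$, and $|\cdot|_{1/2-\gamma}$ is the operator norm from $\dot H^{\bar s}$ to $\dot H^s$. By \eqref{eq:S}, on $(0,T)$ the function $|S|_0$ is bounded, $|S|_{1-\gamma}$ is integrable and $|S|_{1/2-\gamma}$ is square integrable. So \eqref{eq:growth} and Proposition \ref{prop:ito}(i) give $\Phi(u)(t)\in L^p(\Omega;\dot H^s)$.

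Because $S$ vanishes at negative times,
\begin{multline*}
\Phi(u)(t)-\Phi(u)(t-h)=\Delta_h(t)u_0+\int_0^t\Delta_h(t-\sigma)F(u(\sigma))\,\dd\sigma\\
+\int_0^t\Delta_h(t-\sigma)G(u(\sigma))\,\dd W(\sigma).
\end{multline*}
By \eqref{eq:init} and \eqref{eq:exp}, the norm of the first term in $L^p(\Omega;\dot H^s)$ is at most $Ch^\gamma\|u_0\|_{L^p(\Omega;\dot H^{r+1/\rho})}$. By \eqref{eq:growth} and Proposition \ref{prop:ito}(i), the two integrals contribute at most
\[
C\big(1+\|u\|_{X_T}\big)\bigg[\int_0^T|\Delta_h(\tau)|_{1-\gamma}\,\dd\tau
+\Big(\int_0^T|\Delta_h(\tau)|^2_{1/2-\gamma}\,\dd\tau\Big)^{\frac12}\bigg].
\]
The bracket is at most $Ch^\gamma$, by \eqref{eq:shift} with $q=1$ and $q=2$.
\end{proof}

We can now prove \cite[Theorem 3.3]{BGK} under the present hypotheses.

\begin{theorem}\label{thm:eu}
Let Assumptions \ref{ass:b}, \ref{ass:A} and \ref{ass:main} hold. Then \eqref{eq:problem} has exactly one mild solution in $X_T$. It has a representative $u$ such that
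\[
u\in C^{\min\{\frac12,\frac\kappa2+1\}}([0,T];L^p(\Omega;\dot H^s)),\qquad\kappa=(r-s-1)\rho,
\]
for every $s<r-1+\frac2\rho$.
\end{theorem}
\begin{proof}
\emph{Step 1: existence and uniqueness.} For $u\in X_T$ the process $\Phi(u)$ is adapted, and it lies in $C([0,T];L^p(\Omega;\dot H^{\bar s}))$ by Proposition \ref{prop:reg}. Taking its predictable modification defines a map $\Phi:X_T\to X_T$, whose fixed points are the mild solutions. For $\alpha>0$ we give $X_T$ the equivalent norm
\[
\|u\|_{X_{T,\alpha}}=\esssup_{t\in[0,T]}e^{-\alpha t}\|u(t)\|_{L^p(\Omega;\dot H^{\bar s})}.
\]
Put $a=\frac\rho2(\bar s-\nu)$. Since $r<1$, we have $\bar s<\frac1\rho$ and hence $0\le a<\frac12$. By \eqref{eq:S}, the norm of $S(\tau)$ is at most $C\tau^{-1/2}$ from $\dot H^{r-1}$ to $\dot H^{\bar s}$, and at most $C\tau^{-a}$ from $\dot H^\nu$ to $\dot H^{\bar s}$. Therefore \eqref{eq:lip} and Proposition \ref{prop:ito}(i) give
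\begin{multline*}
\|\Phi(u)-\Phi(v)\|_{X_{T,\alpha}}\\
\le C\bigg[\int_0^Te^{-\alpha\tau}\tau^{-\frac12}\,\dd\tau
+\Big(\int_0^Te^{-2\alpha\tau}\tau^{-2a}\,\dd\tau\Big)^{\frac12}\bigg]\|u-v\|_{X_{T,\alpha}},
\end{multline*}
with $C$ independent of $\alpha$. The bracket tends to $0$ as $\alpha\to\infty$, by dominated convergence. So $\Phi$ is a contraction for large $\alpha$ and has exactly one fixed point.

\emph{Step 2: regularity.} The fixed point $u$ is represented by $\Phi(u)$, which has the stated regularity for every $s<r-1+\frac2\rho$ by Proposition \ref{prop:reg}.
\end{proof}

As in \cite[Corollary 3.6]{BGK}, regularity of the paths follows.

\begin{corollary}[Pathwise regularity]
In the setting of Proposition \ref{prop:reg}, suppose that $\gamma>\frac1p$. Then the solution has a modification that belongs to $L^p(\Omega;C^\delta([0,T];\dot H^s))$ for all $0<\delta<\gamma-\frac1p$.
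\end{corollary}
\begin{proof}
By Kolmogorov's theorem \cite[Theorem 1.4.1]{Kunita}, every process in the space $C^\gamma([0,T];L^p(\Omega;\dot H^s))$ with $\gamma p>1$ has such a modification.
\end{proof}

\section{Appendix}
The first lemma serves only to show that the hypotheses of \cite{BGK} imply ours. It uses the fact that $|\hat b|$ is essentially constant on each dyadic half-annulus, compare \cite[Lemma 8.1]{pruss}.

\begin{lemma}\label{lem:low}
Conditions \eqref{eq:reg}, \eqref{eq:sec} and \eqref{eq:int} imply \eqref{eq:low}.
\end{lemma}
\begin{proof}
By \eqref{eq:reg}, the derivative of $z\mapsto\log\hat b(e^z)$ is bounded by $M$ on the convex strip $|\Im z|<\frac\pi2$, so this function is $M$-Lipschitz. Fix $\lambda$ with $\Re\lambda\ge1$. For $|\lambda|\le k\le2|\lambda|$ we have $|\log(ik)-\log\lambda|\le\log2+\pi<4$, and hence $|g(k)|\le e^{4M}|\hat b(\lambda)|$.

Now choose $\mu=|\lambda|/|\hat b(\lambda)|$. We must show that $\mu\le C|\lambda|^\rho$, which is clear if $\mu<1$. If $\mu\ge1$, it follows from \eqref{eq:int}, because
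\[
\frac1{(2+e^{4M})^2|\lambda|}\le\int_{|\lambda|}^{2|\lambda|}\frac{\dd k}{(k+\mu|g(k)|)^2}\le C\mu^{-1/\rho}.\qedhere
\]
\end{proof}

The second lemma is the main estimate.

\begin{lemma}\label{lem:smu}
Let Assumption \ref{ass:b} hold and let $0\le a<1$. Then
\begin{equation}\label{eq:smu}
|s_\mu(t)|+t|\dot s_\mu(t)|\le C\mu^{-a/\rho}t^{-a},\qquad\mu>0,\quad0<t\le T.
\end{equation}
\end{lemma}
\begin{proof}
For $\Re\lambda>0$ let $D(\lambda)=\lambda+\mu\hat b(\lambda)$. By \eqref{eq:sec}, the angle between the two summands is at most $\frac\pi2+\vartheta<\pi$. Projecting them onto their bisector gives
\[
|D(\lambda)|\ge\cos\big(\tfrac\pi4+\tfrac\vartheta2\big)\big(|\lambda|+\mu|\hat b(\lambda)|\big).
\]
So $R=1/D$ is holomorphic, and \eqref{eq:reg} yields $|\lambda D'|+|\lambda^2D''|\le C|D|$. For $\Re\lambda\ge1$, \eqref{eq:low} gives
\[
|\lambda|+\mu|\hat b(\lambda)|\ge|\lambda|^{1-a/\rho}\big(\mu|\hat b(\lambda)|\big)^{a/\rho}\ge(c\mu)^{a/\rho}|\lambda|^{1-a}.
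\]
Consequently
\begin{equation}\label{eq:R}
|R''|=\Big|\frac{2(D')^2}{D^3}-\frac{D''}{D^2}\Big|\le\frac{C}{|\lambda|^2|D|}\le C\mu^{-a/\rho}|\lambda|^{a-3},\qquad\Re\lambda\ge1.
\end{equation}

By \eqref{eq:laplace}, $R''$ is the Laplace transform of $t^2s_\mu(t)$ for large $\Re\lambda$. Since $a<1$, both $R''$ and $\lambda R''$ are integrable on each line $\Re\lambda=\omega\ge1$. For large $\omega$, Fourier inversion and differentiation under the integral sign therefore give
\[
\frac{\dd^j}{\dd t^j}\big(t^2s_\mu(t)\big)=\frac1{2\pi i}\int_{\Re\lambda=\omega}e^{\lambda t}\lambda^jR''(\lambda)\,\dd\lambda,\qquad j=0,1,\quad t>0.
\]
By Cauchy's theorem and \eqref{eq:R}, the integral has the same value for every $\omega\ge1$. We take $\omega=T/t$ and substitute $\lambda=(T+iy)/t$ to obtain
\[
\Big|\frac{\dd^j}{\dd t^j}\big(t^2s_\mu(t)\big)\Big|\le C\mu^{-a/\rho}\,t^{2-j-a}\,e^T\int_\R|T+iy|^{a+j-3}\,\dd y.
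\]
The last integral is finite. The case $j=0$ is the bound on $s_\mu$. The case $j=1$ then gives the bound on $\dot s_\mu$, as $t^2\dot s_\mu=\frac{\dd}{\dd t}(t^2s_\mu)-2ts_\mu$.
\end{proof}

The last lemma turns \eqref{eq:smu} into the operator bounds used in Section \ref{sec:mr}.

\begin{lemma}\label{lem:S}
Let Assumptions \ref{ass:b} and \ref{ass:A} hold. Let $0\le a<1$, $0<\gamma\le\frac12$, $\beta\in\R$ and $0<h\le T$. Then
\begin{align}
|S(t)|_a&\le Ct^{-a},&&0<t\le T,\label{eq:S}\\
\int_0^T|\Delta_h(t)|_{1/q-\gamma}^q\,\dd t&\le Ch^{q\gamma},&&q=1,2,\label{eq:shift}\\
\|\Delta_h(t)x\|_{\dot H^\beta}&\le Ch^\gamma\|x\|_{\dot H^{\beta+2\gamma}},&&h\le t\le T.\label{eq:init}
\end{align}
\end{lemma}
\begin{proof}
Taking $\mu=\lambda_n$ in \eqref{eq:smu} gives \eqref{eq:S}.

For \eqref{eq:shift} let $a=\frac1q-\gamma\in[0,1)$. When $t<2h$ we apply \eqref{eq:S} to the two terms of $\Delta_h(t)$ separately. When $2h\le t\le T$, the mean value theorem and \eqref{eq:smu} give $|\Delta_h(t)|_a\le Ch(t/2)^{-a-1}$. Since $-aq=q\gamma-1$, the integral is at most
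\[
C\int_0^{2h}t^{q\gamma-1}\,\dd t+Ch^q\int_{2h}^\infty t^{q\gamma-q-1}\,\dd t\le Ch^{q\gamma}.
\]

Finally, \eqref{eq:smu} with $a=0$ gives $|s_\mu|\le C$ on $[0,T]$. Then \eqref{eq:scalar} gives $|\dot s_\mu|\le C\mu\|b\|_{L^1(0,T)}$ there. Hence, for $h\le t\le T$,
\[
|s_\mu(t)-s_\mu(t-h)|\le C\min\{1,\mu h\}\le C(\mu h)^\gamma,
\]
and \eqref{eq:init} follows by taking $\mu=\lambda_n$.
\end{proof}

\begin{remark}
The bounds of \cite[Lemma 4.4]{BGK} include the endpoint $a=1$ and are stated for all $t>0$. Lemma \ref{lem:smu} claims neither extension, and the theorem needs neither. The endpoint enters \cite[Remark 3.7]{BGK}, on the border case $s=r-1+\frac2\rho$, which lies outside the theorem.
\end{remark}

\end{document}
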